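\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\wt}{\widetilde}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Inj}{Inj}
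\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title{Perfectoid loci of Grassmannians of Banach--Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the perfectoid locus of the space of subsheaves of an arbitrary vector bundle $\cE$ on the relative Fargues--Fontaine curve of a $p$-adic field $K$. A point $\cF\subset\cE$ has a perfectoid neighbourhood if and only if $\cE/\cF$ is locally free and $\HHom(\cF,\cE/\cF)$ has slopes at most $[K:\Qp]$. This extends Yi's theorem on Grassmannians of absolute Banach--Colmez spaces to all bundles and to every open subspace. The main ingredient is a Jacobian criterion for the perfectoidness of spaces of sections over the curve. As an application, the $k$-Grassmannian of the space of rank $n$ and degree $d$ has a non-empty perfectoid open subspace exactly when $d\le [K:\Qp](n-k)$.
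\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The global sections of a vector bundle on the Fargues--Fontaine curve form a Banach--Colmez (BC) space \cite{Col02,FF18}. Some BC spaces are perfectoid, and the others exist only as diamonds. The same dichotomy appears for moduli of maps between vector bundles, where it has arithmetic consequences. By work of Johansson--Ludwig \cite{JLH21} and Hansen--Mann \cite{HM22}, perfectoidness of such spaces forces vanishing for Scholze's mod $p$ Jacquet--Langlands functor.

Let $K/\Qp$ be an extension of degree $m$, with uniformizer $\pi$ and residue field $\Fq$, and let $C/K$ be complete and algebraically closed. For $0<k<n$ and $d>0$, Yi \cite{Yi26} introduced the Grassmannian $\Gr_{k,C}(\bB^{\varphi^n=\pi^d})$. It parametrizes subsheaves, fibrewise isomorphic to $\OO^k$, of the semistable bundle of rank $n$ and degree $d$. Yi proved that it is perfectoid if and only if $d/n<1/k$, which settled a conjecture of Hansen--Mann. For $d/n\ge1/k$, this does not say whether any open subspace is perfectoid. The goal of this article is to decide perfectoidness at every point, for arbitrary bundles over an arbitrary base.

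Let $S$ be a perfectoid space over $\Fq$ and let $\cE$ be a vector bundle on the relative curve $X_S$. Write $\Quot(\cE)$ for the $v$-sheaf of stably injective maps from a varying vector bundle to $\cE$. Yi's Grassmannians are open subspaces of such sheaves. A point $x\in|\Quot(\cE)|$ gives an exact sequence of coherent sheaves
\[
0\to\cF_x\to\cE_x\to\cQ_x\to0
\]
on the curve of an algebraically closed field. Our main result is the following:

\begin{thmx}[Corollary \ref{cor-pos}, Propositions \ref{prop-tors} and \ref{prop-large}]\label{thm-A}
A point $x\in|\Quot(\cE)|$ has a perfectoid open neighbourhood if and only if $\cQ_x$ is a vector bundle and
\[
\mu_{\max}(\cQ_x)-\mu_{\min}(\cF_x)\le m .
\]
\end{thmx}

We now describe the ideas behind Theorem \ref{thm-A}. The proof in \cite{Yi26} embeds the Grassmannian in a perfectoid projectivized BC space by a Pl\"ucker morphism. For $K=\Qp$ and $d/n\ge1/k$ the target of that morphism is nowhere perfectoid, by Theorem \ref{thm-D} below. So we argue locally instead, using that $\HHom(\cF_x,\cQ_x)$ is the tangent bundle of the relative Grassmannian along the section $x$.

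For a quasi-projective scheme $Z$ over the curve, let $\cM_Z$ be its diamond of sections \cite[\S IV.4]{FS}. For $x\in|\cM_Z|$, let $\cT_x$ be the dual of the pullback of the relative cotangent sheaf of $Z$ along $x$.

\begin{thmx}[Theorem \ref{thm-jac}]\label{thm-B}
If all slopes of $\cT_x$ are at most $m$, then $x$ has a perfectoid open neighbourhood in $\cM_Z$.
\end{thmx}

Weil restriction reduces Theorem \ref{thm-B} to $K=\Qp$. The slope condition then embeds a small tube around a section in the space of solutions of an equation $\varphi(w)=pw+Q(w)$, with $Q$ small. We show that these solutions form a perfectoid polydisc (Proposition \ref{prop-ball}). This is not yet enough, because tubes around sections do not cover the non-classical points of $\cM_Z$. To reach those points we let the centre of the tube move in a perfectoid torus, and then remove the torus by means of Tate's normalized trace.

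\begin{thmx}[Theorem \ref{thm-tube}]\label{thm-C}
Let $M$ be a quasi-separated locally spatial diamond over $\Qp^{\mathrm{cyc}}$. Let $f:M\to\TT$ be a map to a split torus, and let $\wt\TT=\varprojlim_{t\mapsto t^p}\TT$. If $M\times\wt\TT$ is perfectoid along the preimage of the graph of $f$, in the sense of Theorem \ref{thm-tube}, then $M$ is perfectoid.
\end{thmx}

For the converse in Theorem \ref{thm-A}, we pass through the given point a non-constant family of subsheaves on which every function is constant. If $\cQ_x$ has torsion, the family is obtained by moving a point of the curve. If the slope is too large, it is a perfectoid polydisc, and the map to $\Quot(\cE)$ is invariant under a $p$-adic lattice of approximate translations. An estimate of Tate--Sen type (Lemma \ref{lem-elliptic}) shows that no non-constant function has this invariance. The converse uses the geometry of Grassmannians: Theorem \ref{thm-B} has no converse for general $Z$, even when $Z$ is smooth and $\cT_x$ has positive slopes (Example \ref{ex-conv}).

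Theorem \ref{thm-A} turns global questions into questions about slopes. For semistable bundles $\cF$ and $\cE$ on $X_{C^\flat}$, let $\Gr_\cF(\cE)\subset\Quot(\cE)$ be the open subspace where $\cF_x\cong\cF$.

\begin{thmx}[Theorem \ref{thm-ss}]\label{thm-D}
Suppose $\cF$ and $\cE$ are semistable of ranks $0<k<n$, and that $s=\mu(\cE)-\mu(\cF)$ is positive.
\begin{enumerate}[label=(\roman*)]
\item $\Gr_\cF(\cE)$ is perfectoid if and only if $s<1/k$.
\item $\Gr_\cF(\cE)$ has a non-empty perfectoid open subspace if and only if $s\le m(n-k)/n$.
\end{enumerate}
\end{thmx}

For $\cF=\OO^k$, part (i) is \cite[Theorem A]{Yi26}. Part (ii) shows that $\Gr_{k,C}(\bB^{\varphi^n=\pi^d})$ keeps perfectoid open subspaces up to $d=m(n-k)$, and has none beyond. Unlike the first threshold, the second one depends on $K$.

\begin{rem*}[Related Work]
The first perfectoid Grassmannians were found in \cite{JLH21} and in Hansen's appendix to it. The Hansen--Mann conjecture is proved in \cite{Yi26}, which also reports an independent argument of Ma. Our use of degree one modifications in Proposition \ref{prop-tors} follows \cite[\S5]{Yi26}.

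Theorem \ref{thm-B} is modelled on the Jacobian criterion for cohomological smoothness \cite[Theorem IV.4.2]{FS}. The expectation that BC tangent spaces govern perfectoidness is due to Howe (see \cite{How25} and the introduction of \cite{BCH25}). It refines a conjecture of Rodr\'iguez Camargo on $p$-adic Lie torsors \cite[Conjecture 3.3.5]{RC}, studied in \cite{He24,BCH25}. Qiu--Yu \cite{QY26} showed that a perfectoid torsor can have a degenerate Sen map, and Example \ref{ex-conv} is in the same spirit. The gap between perfectoid tubes and perfectoidness, which Theorem \ref{thm-C} addresses, was pointed out in \cite{BCH25}. Howe--Li \cite{HL26} apply an implicit function theorem to the $C$-points of BC spaces.
\end{rem*}

\subsection*{Outline of the article}
\S1 recalls period rings and defines the moduli spaces. \S2 solves the nonlinear Frobenius equation. \S3 proves Theorem \ref{thm-C}. \S4 combines these results to prove Theorem \ref{thm-B} and the positive half of Theorem \ref{thm-A}. \S5 proves the negative half. \S6 gives the global consequences and the counterexample.

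\subsection*{Notation and conventions}
The letter $F$ denotes a complete algebraically closed nonarchimedean field of characteristic $p$, and $\Spa F=\Spa(F,\OO_F)$. We set $\mu_{\max}(0)=-\infty$ and $\mu_{\min}(0)=+\infty$. The valuation of a tuple, matrix or power series is the minimum over its entries or coefficients.

Every point of a locally spatial diamond $M$ has a unique generalization of rank one. A \emph{wide} neighbourhood of a rank one point $x$ is an open subspace containing $\overline{\{x\}}$. We say that $M$ is \emph{perfectoid around} $x$ if $x$ has an affinoid perfectoid wide neighbourhood. In an affinoid, $\overline{\{x\}}$ is the intersection of its rational wide neighbourhoods. By compactness of the constructible topology, these form a basis of wide neighbourhoods.

\section{Spaces of subsheaves and of sections}

In this section, we fix our period rings, define the moduli spaces, and record the results that we quote.

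\subsection{Period rings}
Let $L=\Qp^{\mathrm{cyc}}$ be the completion of $\Qp(\mu_{p^\infty})$, and fix $\varpi\in L^\flat$ with $|\varpi^\sharp|=|p|$. Since $L^\flat\cong\Fp(\!(t^{1/p^\infty})\!)$, every affinoid perfectoid space of characteristic $p$ maps to $\Spa L^\flat$. Our statements are local on the base, so we work over $\Spd L$ throughout. A test object $T=\Spa(R,R^+)$ then has an untilt $T^\sharp=\Spa(R^\sharp,R^{\sharp+})$ over $L$. We write $v$ for the additive form of the spectral norm on $R$ and on $R^\sharp$, normalized by $v(\varpi)=v(p)=1$.

For $r>0$, put $v_r(\sum[a_i]p^i)=\inf_i(i+rv(a_i))$ on $W(R^+)[1/p[\varpi]]$. Let $I=[1,p]$ and $J=[1,1]$. Let $B_I(T)$ and $B_J(T)$ be the completions for $v_I=\min(v_1,v_p)$ and $v_J=v_1$. The restriction $B_I\to B_J$, the Frobenius $\varphi:B_I\to B_J$ and Fontaine's map $\theta:B_I(T)\to R^\sharp$ do not decrease valuations. The curve $X_{T,\Qp}$ is obtained from $\Spa B_I(T)$ by gluing its two ends along $\varphi$, and $B_I(F)$ is a principal ideal domain \cite[\S II.1]{FS}.

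We use the following facts, for $B_J$ as well as for $B_I$. See \cite[\S5.1]{KL15} for the first two and \cite[Lemma IV.4.23]{FS} for the third.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $\Sigma\subset R$ is dense, finite sums of elements $p^i[b]$ with $b\in\Sigma$ are dense in $B_I(T)$.
\item\label{B2} For $w\in B_I(T)$, the valuation of $w$ at a rank one point of $T$ is a continuous function on the Berkovich space, with minimum $v_I(w)$. In particular, a strict lower bound at a point holds on a wide neighbourhood.
\item\label{B3} The vanishing of a set of elements of $B_I(T)$ is represented by a Zariski closed, hence affinoid perfectoid, subspace of $T$.
\end{enumerate}

By \cite[Proposition II.2.2]{FS} and \cite[\S4.4]{FF18}, the map
\[
\cL(a)=\sum_{n\in\Z}[a^{p^{-n}}]p^n=\log[E(a)]
\]
is a bijection from $R^{\circ\circ}$ onto $H^0(X_{T,\Qp},\OO(1))=\{w\in B_I(T):\varphi(w)=pw\}$. Here $E$ is the Artin--Hasse exponential modulo $p$, which is an isometry $R^{\circ\circ}\to1+R^{\circ\circ}$. Put
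\[
\nu(s)=\inf_{n\in\Z}(n+p^{-n}s).
\]
This is an increasing bijection $(0,\infty)\to\mathbb R$ with $\nu(p^n)=n+1$. Clearly $v_I(\cL(b))=\nu(v(b))$. Taking $E(b)=E(a)/E(a')$ gives
\begin{equation}\label{eq-L}
v_I(\cL(a)-\cL(a'))=\nu(v(a-a')).
\end{equation}
We apply $\cL$ and $E$ to tuples coordinatewise.

\subsection{Moduli spaces}\label{ss-moduli}
Let $S$ be affinoid, with schematic curve $X_S^{\alg}$. By a quasi-projective scheme we mean an open subscheme $Z$ of a closed subscheme of some $\PP^n_{X_S^{\alg}}$. For affinoid $T\to S$, let $\cM_Z(T)$ be the set of maps $X_T^{\alg}\to Z$ over $X_S^{\alg}$.

The sheaf $\cM_{\PP^n}$ is a disjoint union of open subspaces of projectivized BC spaces, so it is a separated locally spatial diamond over $S$ (cf.\ \cite[\S IV.4]{FS}). Closed subschemes give Zariski closed subspaces, by \ref{B3}. Open subschemes give open subspaces, because $|X_T|\to|T|$ is closed. For $x\in|\cM_Z|$, choose $\xi\in\cM_Z(\Spa F)$ above the rank one generalization of $x$, and put
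\[
\cT_x=\HHom(\xi^*\Omega_{Z/X_S^{\alg}},\OO).
\]
This is a vector bundle on $X_F$ whose slopes depend only on $x$.

The map $\pr:X_{T,K}=X_{T,\Qp}\otimes_{\Qp}K\to X_{T,\Qp}$ is finite \'etale of degree $m$. The functor $\pr_*$ preserves semistability and divides slopes by $m$ \cite[\S8.2]{FF18}. Weil restriction along $\pr$ preserves closed immersions, and takes $\PP^n$ to a projective scheme. It leaves $\cM_Z$ unchanged and replaces $\cT_x$ by $\pr_*\cT_x$.

\begin{defn}
For a vector bundle $\cE$ on $X_S$, the $v$-sheaf $\Quot(\cE)$ sends $T\to S$ to the set of isomorphism classes of maps $\cF\to\cE_T$, with $\cF$ a vector bundle, which are injective at every geometric point of $T$.
\end{defn}

The locus where $\cQ_x$ is a vector bundle is open. It is the disjoint union of the $\cM_Z$, where $Z$ runs through the relative Grassmannians of $\cE$, and on it $\cT_x=\HHom(\cF_x,\cQ_x)$. For semistable $\cF$, the locus where $\cF_x\cong\cF$ is open and equals $\Inj(\cF,\cE)/\underline{\Aut(\cF)}$ \cite[Theorem III.4.5]{FS}. Thus $\Gr_{\OO^k}(\cE)$ is the Grassmannian of \cite{Yi26} when $\cE$ is semistable.

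We need two existence results on $X_F$.

\begin{thm}[{\cite[Theorem 1.1.2]{BFH22}}]\label{thm-ext}
Let $\cF,\cQ$ be semistable with $\mu(\cF)<\mu(\cQ)$. Then the semistable bundle with the rank and degree of $\cF\oplus\cQ$ is an extension of $\cQ$ by $\cF$.
\end{thm}

\begin{thm}[\cite{Hon21}]\label{thm-sub}
There is an injective map of sheaves $\cF\to\cE$ between two vector bundles if and only if $\rk\cF^{\ge\lambda}\le\rk\cE^{\ge\lambda}$ for every $\lambda\in\mathbb Q$.
\end{thm}

\subsection{Finite descent}

\begin{lem}\label{lem-finite}
Let $M'\to M$ be a torsor under a finite group $H$, with $M$ a quasi-separated locally spatial diamond. If $M'$ is perfectoid around a rank one point $x'$, then $M$ is perfectoid around its image.
\end{lem}

\begin{proof}
Let $U_0$ be an affinoid perfectoid wide neighbourhood of $x'$, and let $D\subset H$ be the stabilizer of $x'$. For $h\notin D$, the closures of $x'$ and $hx'$ are disjoint. So, by compactness, a small rational wide neighbourhood $U\subset U_0$ satisfies $U\cap hU=\emptyset$ for $h\notin D$, and $U\subset hU_0$ for $h\in D$. Then $U_1=\bigcap_{h\in D}hU$ is a rational subset of $U$, and $U_1/D$ is open in $M$. The quotient of an affinoid perfectoid space by a free action of a finite group is affinoid perfectoid \cite[Proposition 2.1.3]{CGJ23}. Finally, $U_1/D$ is a wide neighbourhood because $|M'|\to|M|$ is closed.
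\end{proof}

\section{Nonlinear Frobenius equations}

In this section, we show that a small perturbation of the equation $\varphi(w)=pw$ still defines a perfectoid polydisc. We fix an affinoid perfectoid $S$ and an integer $N\geq0$. For $T=\Spa(R,R^+)$ over $S$, put $\DD(T)=\{a\in R^N:v(a)\ge1\}$.

\subsection{A ring of Lipschitz functions}
For $*\in\{I,J\}$, let $A_*=B_*(S)\langle t_1^{1/p^\infty},\dots,t_N^{1/p^\infty}\rangle$ with its Gauss valuation $v_*$. Extend $\varphi$ to a map $A_I\to A_J$ by $\varphi(t^\alpha)=t^{p\alpha}$. For $y\in A_*$ and $a\in\DD(T)$, let $y(a)\in B_*(T)$ be the value of $y$ at $t=[a/\varpi]$. Evaluation commutes with $\varphi$.

Let $\delta(\alpha)$ be the least $n\ge0$ with $p^n\alpha\in\Z^N$, and define
\[
\omega_*\Bigl(\sum_\alpha c_\alpha t^\alpha\Bigr)=\inf_\alpha\bigl(v_*(c_\alpha)-\delta(\alpha)\bigr)\in[-\infty,\infty].
\]
These are the weights that describe the Witt vectors of a polynomial ring \cite[\S I.2]{Ill79}. We have $\omega_*\le v_*$ and $\omega_*(yy')\ge\omega_*(y)+\omega_*(y')$. The sets $\{\omega_*\ge e\}$ are closed subgroups of $A_*$.

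\begin{lem}\label{lem-lip}
Let $e\in\mathbb R$.
\begin{enumerate}[label=(\roman*)]
\item If $y\in A_I$ has $\omega_I(y)\ge e$, then $v_I(y(a)-y(a'))\ge e-1+\nu(v(a-a'))$ for all $a,a'\in\DD(T)$.
\item If $y\in A_J$ has $\omega_J(y)\ge e$, there is $x\in A_I$ with $\varphi(x)-px=y$ and $\omega_I(x)\ge e-2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $s=v(a-a')-1$, $b=(a/\varpi)^\alpha$ and $b'=(a'/\varpi)^\alpha$. Then $v(b-b')\ge p^{-\delta(\alpha)}s$. Hence $[b]-[b']=\sum_{n\ge0}[b_n]p^n$ with $v(b_n)\ge p^{-n-\delta(\alpha)}s$. It follows that
\[
v_I([b]-[b'])+\delta(\alpha)\ge\inf_{n\ge0}(n+p^{-n}s)\ge\nu(s+1)-1 .
\]
Multiplying by the coefficients of $y$ and summing gives (i).

For (ii), write $y$ as a convergent sum of monomials $y_0=[b]p^it^\alpha$ with $v_J(y_0)-\delta(\alpha)\ge e$. Put
\[
x_0=-\sum_{n\ge0}p^{-n-1}\varphi^n(y_0)\ \text{ if }v(b)\ge1,\qquad
x_0=\sum_{n\ge1}p^{n-1}\varphi^{-n}(y_0)\ \text{ if }v(b)<1 .
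\]
In the first case, the $n$-th term has $v_I\ge v_J(y_0)-1+(p^n-1-n)$, and $\delta(p^n\alpha)\le\delta(\alpha)$. In the second case, $rp^{-n}v(b)\ge v(b)-1$ for $r\in I$. So the $n$-th term has $v_I\ge v_J(y_0)+n-2$, while $\delta(p^{-n}\alpha)\le\delta(\alpha)+n$.

In both cases the series converges in $A_I$ and satisfies $\varphi(x_0)-px_0=y_0$. Moreover $v_I(x_0)\ge v_J(y_0)-1$ and $\omega_I(x_0)\ge e-2$. The sum of the $x_0$ is the required element.
\end{proof}

\subsection{The space of solutions}
Let $c\ge1$, and let $Q\in B_J(S)\langle w_1,\dots,w_N\rangle^N$ satisfy $v_J(Q)\ge c+3$. We put
\[
\Sol_Q(T)=\{w\in B_I(T)^N: v_I(w)\ge1,\ \varphi(w)=pw+Q(w)\}.
\]

\begin{prop}\label{prop-ball}
There is a bijection $G:\DD(T)\to\Sol_Q(T)$, natural in $T$, of the form $G=\cL+h$ with
\begin{equation}\label{eq-h}
v_I(h(a))\ge c+1,\qquad v_I(h(a)-h(a'))\ge\nu(v(a-a'))+c .
\end{equation}
In particular $v_I(G(a)-G(a'))=\nu(v(a-a'))$, and $v_I(G(a))>1$ if and only if $v(a)>1$.
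\end{prop}

\begin{proof}
The map $\cL$ is evaluation of the element of $A_I^N$ with coordinates $\sum_n p^n[\varpi^{p^{-n}}]t_i^{p^{-n}}$. This element has $\omega_I\ge0$ and is killed by $\varphi-p$. On the set $\{\omega_J\ge0\}$ we have
\[
\omega_J(Q(y))\ge c+3,\qquad \omega_J(Q(y)-Q(y'))\ge\omega_J(y-y')+c+3 .
\]
Put $h_0=0$ and $h_{j+1}=h_j+x_j$, where Lemma \ref{lem-lip}(ii) is used to solve $(\varphi-p)x_j=Q(\cL+h_j)-(\varphi-p)h_j$. By induction $\omega_I(x_j)\ge(j+1)(c+1)$. The limit $h$ has $\omega_I(h)\ge c+1$ and satisfies $(\varphi-p)h=Q(\cL+h)$. So $G=\cL+h$ maps $\DD$ to $\Sol_Q$, and Lemma \ref{lem-lip}(i) gives \eqref{eq-h}. Together with \eqref{eq-L}, this proves the last assertions and the injectivity of $G$.

For surjectivity, let $w\in\Sol_Q(T)$, and suppose that $z=w-G(a)$ has $v_I(z)\ge e\ge1$. This holds for $a=0$ and $e=1$. Then $(\varphi-p)z=Q(w)-Q(G(a))$ has $v_J\ge e+c+3$. By Lemma \ref{lem-lip}(ii) over $T$, with no variables, we can write $z=\cL(b)+z'$ with $v_I(z')\ge e+1$. Define $a'$ by $\cL(a')=\cL(a)+\cL(b)$. Then $\nu(v(a'-a))\ge e$, so $a'\in\DD(T)$. Moreover
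\[
w-G(a')=z'-(h(a')-h(a))
\]
has valuation at least $e+1$. Iterating gives a Cauchy sequence in $\DD(T)$ whose limit maps to $w$.
\end{proof}

\section{Descent from tubes}

In this section, we prove Theorem \ref{thm-C}. Let $\TT=\mathbb G_{m,L}^d$, and write points of $\wt\TT$ as $t=(t^{(0)},t^{(1)},\dots)$. The map $\wt\TT\to\TT$ is a torsor under $\Gamma=\Z_p(1)^d$. Put $\Gamma_n=p^n\Gamma$. Fix $\epsilon\in\Z[1/p]$ with $0<(d+1)\epsilon\le1/(2p)$, and let
\[
H_n=\{t\in\wt\TT:|t_i^{(n)}-1|\le|p|^\epsilon\text{ for all }i\}.
\]
The $H_n$ are decreasing affinoid perfectoid open subgroups, with $\Gamma_n\subset H_n$ and $\bigcap_nH_n=\{1\}$.

\subsection{A normalized trace}
The following functional is Tate's normalized trace \cite{Tat67}, followed by evaluation at $1$.

\begin{lem}\label{lem-tr}
There is a $\Gamma$-invariant $L$-linear map $\tr:\OO(H_0)\to L$ with $\tr(1)=1$ and $v(\tr y)\ge v(y)-d\epsilon$.
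\end{lem}

\begin{proof}
Taking tensor products, we may assume $d=1$. Then $H_0$ is the limit of the discs $\Delta_n=\{|u-1|\le|p|^{\epsilon/p^n}\}$, where $u=t^{(n)}$. On $\OO(\Delta_n)$ put $\tr(y)=p^{-n}\sum_{\zeta\in\mu_{p^n}}y(\zeta)$. These maps are compatible and invariant.

Since $u^{p^n}-1\equiv(u-1)^{p^n}$ modulo $p$ and $\epsilon<1$, the functions $(u-1)^k(u^{p^n}-1)^j$ with $0\le k<p^n$ and $j\ge0$ form an orthogonal basis of $\OO(\Delta_n)$. The trace kills those with $j>0$. It sends $(u-1)^k$, which has valuation less than $\epsilon$, to $(-1)^k$. This gives the bound, and $\tr$ extends to the completion.
\end{proof}

\begin{prop}\label{prop-desc}
Let $\wt U=\Spa(A,A^+)$ be affinoid perfectoid over $L$, with a continuous action of $\Gamma$ and an equivariant map $f:\wt U\to\wt\TT$. If the antidiagonal quotient $(\wt U\times H_0)/\underline\Gamma$ is affinoid perfectoid, then so is $\wt U/\underline\Gamma$.
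\end{prop}

\begin{proof}
Put $A_n=A^{\Gamma_n}$. We first prove the following claim for $a\in A$:
\begin{equation}\label{eq-ax}
v(\gamma a-a)\ge e\ \text{ for all }\gamma\in\Gamma_n\quad\Longrightarrow\quad v(a-a')\ge e-\tfrac1{2p}\ \text{ for some }a'\in A_n .
\end{equation}
The space $(\wt U\times H_0)/\underline{\Gamma_n}$ is finite \'etale over an affinoid perfectoid space, hence affinoid perfectoid. So its $H^1_v(\OO^+)$ is almost zero \cite[Proposition 8.8]{Sch17}. The same then holds for the subgroup $H^1_{\mathrm{cts}}(\Gamma_n,\OO^+(\wt U\times H_0))$. Applying this to the cocycle $\gamma a-a$, we find $y\in A\widehat\otimes_L\OO(H_0)$ with $v(y)\ge e-\epsilon$ such that $a\otimes1-y$ is $\Gamma_n$-invariant. Then $a'=a-(1\otimes\tr)(y)$ is $\Gamma_n$-invariant, and Lemma \ref{lem-tr} gives \eqref{eq-ax}.

The ring $A_0$ is closed in $A$, hence complete and uniform. Given $b\in A_0^\circ$, choose $a\in A^\circ$ with $a^p\equiv b$ modulo $p$. Then $v(\gamma a-a)\ge1/p$ for all $\gamma\in\Gamma$. By \eqref{eq-ax} there is $a'\in A_0^\circ$ with $v(a'^p-b)\ge1/2$. Therefore $A_0$ is perfectoid.

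Decomposing $A_n$ into eigenspaces for $\Gamma/\Gamma_n$ shows that it is the Kummer extension of $A_0$ generated by the units $f_i^{(n)}$. By \eqref{eq-ax} and continuity of the action, $\bigcup_nA_n$ is dense in $A$. Hence $\wt U=\varprojlim_n\Spa(A_n,A^+\cap A_n)$ is a $\underline\Gamma$-torsor over $\Spa(A_0,A^+\cap A_0)$.
\end{proof}

\subsection{Removing the torus}

\begin{thm}\label{thm-tube}
Let $M$ be a quasi-separated locally spatial diamond over $\Spd L$, with a map $f:M\to\TT$. Let $\tilde x$ be a rank one point of $\wt M=M\times_\TT\wt\TT\subset M\times\wt\TT$, with image $x\in|M|$. If $M\times\wt\TT$ is perfectoid around $\tilde x$, then $M$ is perfectoid around $x$.
\end{thm}

\begin{proof}
Let $\cW\subset M\times\wt\TT$ be an affinoid perfectoid wide neighbourhood of $\tilde x$. Then $\wt U=\cW\cap\wt M$ is open in $\wt M$. It is also Zariski closed in $\cW$, hence affinoid perfectoid. Put
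\[
\cW^*=\{((y,t),h)\in\wt M\times H_0:(y,th)\in\cW\}.
\]
Let $M_n=\wt M/\underline{\Gamma_n}$, with its tautological $p^n$-th root $f^{(n)}$ of $f$. The map $((y,t),h)\mapsto((y,t^{(n)}),th)$ makes $\cW^*\cap(\wt M\times H_n)$ an antidiagonal $\underline{\Gamma_n}$-torsor over
\[
\cW_n=\{|t_i^{(n)}/f_i^{(n)}-1|\le|p|^\epsilon\text{ for all }i\}\subset\cW\times_MM_n .
\]
This is a rational subset of a finite \'etale cover of $\cW$, so it is affinoid perfectoid. In particular $\cW^*$ is quasi-compact.

The quasi-compact open subspaces $\cW^*$ and $\wt U\times H_0$ have the same intersection with $\wt M\times\{1\}=\bigcap_n\wt M\times H_n$. By compactness of the constructible topology, for large $n$ we have
\[
\cW^*\cap(\wt M\times H_n)=\wt U\times H_n .
\]
Hence $\wt U$ is $\Gamma_n$-stable, and $(\wt U\times H_n)/\underline{\Gamma_n}=\cW_n$ is affinoid perfectoid. The automorphism $t\mapsto t^{1/p^n}$ of $\wt\TT$ takes $(\Gamma_n,H_n)$ to $(\Gamma,H_0)$. So Proposition \ref{prop-desc} shows that $\wt U/\underline{\Gamma_n}$ is affinoid perfectoid. Since $|\wt M|\to|M_n|$ is closed, it is a wide neighbourhood of the image of $\tilde x$ in $M_n$. We conclude by Lemma \ref{lem-finite}.
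\end{proof}

\section{A Jacobian criterion for perfectoidness}

In this section, we prove Theorem \ref{thm-B}. Until Theorem \ref{thm-jac} we assume that $K=\Qp$, that $S$ is affinoid, and that $Z\subset\PP^n_{X_S^{\alg}}$ is closed. We put $M=\cM_Z$. If $Z_I$ denotes the pullback of $Z$ to $B_I(S)$, then
\[
M(T)=\{\xi\in Z_I(B_I(T)):\varphi(\xi)=\xi\text{ in }\PP^n(B_J(T))\}.
\]

\subsection{Frames and tubes}

\begin{defn}\label{defn-frame}
A \emph{frame} over an affinoid perfectoid $S'\to S$ consists of homogeneous polynomials $P=(P_1,\dots,P_r)$ over $B_I(S)$ vanishing on $Z_I$, and of matrices
\[
g\in\GL_{n+1}(B_I),\quad \ell\in B_I^{N\times n},\quad\rho\in B_I^{n\times N},\quad\sigma\in B_I^{n\times r},\quad\sigma'\in B_J^{N\times r}
\]
over $S'$. Put $P_g(z)=P(g(1,z))$ and $\gamma=\varphi(g)^{-1}g$, and write $\gamma\cdot z$ for the fractional linear action on $z=(z_1,\dots,z_n)$. We require the following.
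\begin{enumerate}[label=(\alph*)]
\item $v_I(\rho)>0$, the entry $\gamma_{00}$ is a unit, and $v_J(\gamma_{0i}/\gamma_{00})>0$ for $i\ge1$. Thus $\gamma\cdot z\in B_J(S')\langle z\rangle^n$.
\item $v_I(\Phi)>5$ and $v_J(\Psi)>5$, where
\[
\Phi(z)=z-\rho\ell z-\sigma P_g(z),\qquad\Psi(z)=\varphi(\ell)(\gamma\cdot z)-p\ell z-\sigma'P_g(z).
\]
\end{enumerate}
The \emph{tube} of the frame is the subsheaf of $M\times_SS'$ where $\xi=[g(1,z)]$ with $v_I(z)>1$ and $v_I(\ell z)>1$.
\end{defn}

By successive approximation, there is a unique $\psi\in B_I(S')\langle w\rangle^n$ with $v_I(\psi)\ge0$ and $\psi(w)=\rho w+\Phi(\psi(w))$. We put $Q=\Psi\circ\psi$. Since $v_J(Q)\ge5$, Proposition \ref{prop-ball} with $c=2$ gives a bijection $G:\DD\to\Sol_Q$.

\begin{lem}\label{lem-tube}
The tube is open in $M\times_SS'$ and stable under specialization. The map $\xi\mapsto a=G^{-1}(\ell z)$ identifies it with a Zariski closed subspace of the open polydisc $\{v(a)>1\}$ over $S'$. Moreover, $M\times_SS'$ is perfectoid around every rank one point of the tube at which $v_I(\ell z)\ge3$.
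\end{lem}

\begin{proof}
Let $\xi\in M(T)$ lie in the tube at a rank one point of $T$. View $g^{-1}\xi$ as a rank one direct summand of $B_I(T)^{n+1}$. By \ref{B1} and \ref{B2}, its generator $(1,z)$ at that point can be approximated by a section over a wide neighbourhood. After shrinking, the first coordinate of this section is a unit and the two strict inequalities hold. This proves the first assertion.

On the tube we have $P_g(z)=0$ and $\varphi(z)=\gamma\cdot z$. So $w=\ell z$ satisfies $z=\rho w+\Phi(z)$ and $\varphi(w)=pw+\Psi(z)$. As $\Phi$ is a contraction, we get $z=\psi(w)$, and hence $w\in\Sol_Q$.

Conversely, let $w\in\Sol_Q$ have $v_I(w)>1$. Then $z=\psi(w)$ has $v_I(z)>1$. So $w$ comes from the tube exactly when $\ell z=w$, $\varphi(z)=\gamma\cdot z$, and all equations of $Z_I$ vanish at $g(1,z)$. These conditions are Zariski closed by \ref{B3}.

Finally, if $v_I(w)\ge3$ then $v(a)\ge p^2>2$, by \eqref{eq-h}. So the part of the tube where $|a|\le|\varpi|^2$ is an affinoid perfectoid wide neighbourhood.
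\end{proof}

The next lemma is where the slope condition enters.

\begin{lem}\label{lem-frame}
Let $\xi\in M(\Spa F)$, and suppose that $\cT_\xi$ has slopes at most $1$. Then there is a frame over $\Spa F$ with $\xi=[g(1,0)]$, $\Phi(0)=0$ and $\Psi(0)=0$.
\end{lem}

\begin{proof}
Since $B_I(F)$ is a principal ideal domain, $\xi=[g(1,0)]$ for some $g$. As $\varphi(\xi)=\xi$, the entry $\gamma_{00}$ is a unit and $\gamma\cdot z=Dz+O(z^2)$ for a matrix $D$. Let $\Omega$ be the pullback of the relative cotangent sheaf of $Z$ along $\xi$. Over $B_I(F)$ it is generated by the $dz_i$. We choose $P$ so that the relations are generated by the rows of the Jacobian matrix $P_g'(0)$. The gluing is given by $\varphi(dz)=D\,dz$.

The sheaf $\Omega(1)$ is the sum of a torsion sheaf and the bundle $\cT_\xi^\vee(1)$, which has non-negative slopes. So it is generated by finitely many global sections. Lift these to the entries of $\ell\,dz$. That they are global sections, and that they generate, means that
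\[
\varphi(\ell)D=p\ell+\sigma'P_g'(0),\qquad 1=\rho\ell+\sigma P_g'(0)
\]
for suitable $\sigma',\rho,\sigma$. Thus $\Phi$ and $\Psi$ vanish to order two at $0$. Rescaling $\ell$, $\sigma'$ and $\rho$ by powers of $p$, we may assume $v_I(\rho)>0$.

Now replace $g$ by $g\cdot\mathrm{diag}(1,p^j,\dots,p^j)$, and multiply $\sigma$ and $\sigma'$ by $p^{-j}$. This multiplies $\gamma_{0i}$ by $p^j$ for $i\ge1$. It replaces $\Phi(z)$ and $\Psi(z)$ by $p^{-j}\Phi(p^jz)$ and $p^{-j}\Psi(p^jz)$. For large $j$, conditions (a) and (b) hold.
\end{proof}

\subsection{Fields of definition}
Applying $\theta$ sends a point $\xi\in M(T)$ to a $T^\sharp$-point $\theta(\xi)$ of the scheme $\PP^n_{\OO(S^\sharp)}$.

\begin{lem}\label{lem-alg}
Let $\xi$ be as in Lemma \ref{lem-frame}. Let $\kappa\subset F^\sharp$ be the algebraic closure of the residue field of $\PP^n_{\OO(S^\sharp)}$ at $\theta(\xi)$, and let $F_0\subset F$ be the tilt of its completion. Then $\xi$ descends to $\Spa F_0$.
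\end{lem}

\begin{proof}
Let $T=\Spa F\times_{\Spa F_0}\Spa F$. It is connected, because connected affinoid perfectoid spaces over an algebraically closed field stay connected under algebraically closed base change \cite[Lemma 14.6]{Sch17}. The two pullbacks $\xi_1,\xi_2\in M(T)$ lie over the same point of $S$, and $\theta(\xi_1)=\theta(\xi_2)$. By $v$-descent, it suffices to show $\xi_1=\xi_2$.

Pull back the frame of Lemma \ref{lem-frame} along the first projection, so that $\xi_1$ has coordinate $z=0$. Here $\psi(0)=0$ and $Q(0)=0$, so $G(a_0)=0$ for some $a_0\in\DD(F)$. Let $T^\circ\subset T$ be the open subspace where $\xi_2$ lies in the tube. On $T^\circ$, the coordinate $w=\ell z$ of $\xi_2$ satisfies $\theta(w)=0$.

Consider a rank one point of $T^\circ$ at which $w\ne0$, and write $w=G(a)-G(a_0)$. By \eqref{eq-h}, $w=\cL(b)+w'$ with $v_I(w')>v_I(w)=\nu(v(b))$. Choose a coordinate $b_i$ with $v(b_i)=v(b)$. Then
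\[
\theta(\cL(b_i))=\sum_{j\in\Z}p^j\,(b_i^{p^{-j}})^\sharp
\]
has valuation greater than $\nu(v(b_i))$, which is the least valuation of its terms. So two terms attain this least valuation. This forces $v(b_i)\in p^\Z/(p-1)$, and hence $v_I(w)\in\frac1{p-1}+\Z$.

For an integer $j\ge3$, let $\Sigma_j$ be the set of rank one points of $T^\circ$ at which $v_I(w)\ge j$. It is open in the Berkovich space of $T$, by \ref{B2} and the discreteness just proved. It is also the set of rank one points in the preimage of the affinoid $\{|a-a_0|\le|\varpi|^{p^{j-1}}\}$ of the tube. This preimage is quasi-compact because $M$ is quasi-separated, so $\Sigma_j$ is closed. Since $\Sigma_j$ contains the diagonal, it is the whole Berkovich space. As $j$ is arbitrary, we get $T^\circ=T$ and $w=0$. Hence $z=\psi(0)=0$.
\end{proof}

\subsection{Proof of the criterion}

\begin{thm}\label{thm-jac}
Let $K$ be arbitrary and let $Z$ be quasi-projective over $X_S^{\alg}$. If $x\in|\cM_Z|$ and $\cT_x$ has slopes at most $m$, then $x$ has a perfectoid open neighbourhood.
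\end{thm}

\begin{proof}
By \S\ref{ss-moduli}, we may assume that $Z$ is closed in $\PP^n$ and that $K=\Qp$. It suffices to show that $M$ is perfectoid around the rank one generalization of $x$. Represent this point by $\xi\in M(\Spa F)$. By Lemma \ref{lem-alg}, we may assume that $\kappa$ is dense in $F^\sharp$. Then $\Sigma=\{b\in F^\times:b^\sharp\in\kappa\}$ is dense in $F$.

Take the frame of Lemma \ref{lem-frame}. By \ref{B1}, we can approximate the entries of its matrices by finite sums of elements $p^i[b_j]$, with $b_1,\dots,b_d\in\Sigma$. The tuple $b$ is an $F^\sharp$-point of $\wt\TT$. Replacing $[b_j]$ by $[t_j^\flat]$ gives matrices defined over $S\times\wt\TT$.

After clearing the denominator of $\gamma\cdot z$, Definition \ref{defn-frame} consists of finitely many strict inequalities and the invertibility of $\det g$ and $\gamma_{00}$. Invertibility also follows from a strict inequality, once we include approximate inverses among the approximated elements. Take the approximation close enough. Then, by \ref{B2}, the new matrices form a frame over an affinoid wide neighbourhood $S'$ of the image of $(\xi,b)$ in $S\times\wt\TT$. Moreover, $(\xi,b)$ lies in its tube with $v_I(\ell z)\ge3$. By Lemma \ref{lem-tube}, $M\times\wt\TT$ is perfectoid around $(\xi,b)$.

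The $b_j^\sharp$ are nonzero and algebraic over the residue field of $\theta(\xi)$, which has characteristic zero. Spread out their minimal polynomials and adjoin all roots. We obtain a Zariski open neighbourhood $V$ of $\theta(\xi)$, a torsor $V'\to V$ under a finite group, and units $f_1,\dots,f_d$ on $V'$ which take the values $b_j^\sharp$ at a lift of $\theta(\xi)$. Now pull back along $\theta$. This gives an open subspace $M_0\subset M$ stable under specialization, a finite torsor $M'\to M_0$, a map $f:M'\to\TT$, and a lift $\xi'$ of $\xi$ such that $(\xi',b)\in M'\times_\TT\wt\TT$.

Shrink the affinoid wide neighbourhood of $(\xi,b)$ so that it lies over $M_0$, and pull it back to $M'$. This shows that $M'\times\wt\TT$ is perfectoid around $(\xi',b)$. By Theorem \ref{thm-tube}, $M'$ is perfectoid around $\xi'$. By Lemma \ref{lem-finite}, $M$ is perfectoid around $\xi$.
\end{proof}

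\begin{cor}\label{cor-pos}
Let $x\in|\Quot(\cE)|$. If $\cQ_x$ is a vector bundle and $\mu_{\max}(\cQ_x)-\mu_{\min}(\cF_x)\le m$, then $x$ has a perfectoid open neighbourhood.
\end{cor}

\begin{proof}
We may assume that $S$ is affinoid. A relative Grassmannian of $\cE$ is projective, since large twists of vector bundles are globally generated \cite[Theorem II.2.6]{FS}. The largest slope of $\cT_x=\HHom(\cF_x,\cQ_x)$ is $\mu_{\max}(\cQ_x)-\mu_{\min}(\cF_x)$, so Theorem \ref{thm-jac} applies.
\end{proof}

\section{Non-perfectoid points}

In this section, we show that the conditions of Corollary \ref{cor-pos} are necessary. Suppose that $x$ lies in an affinoid perfectoid open subspace $U\subset\Quot(\cE)$. Its rank one generalization also lies in $U$, and we represent it by a subsheaf $\cF_x\subset\cE_x$ on $X_F$. The $F$-points of $U$ are separated by $\OO(U)$. So to get a contradiction, it suffices to find a non-constant family of $F$-points of $U$ on which every function is constant.

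\subsection{Torsion in the quotient}

\begin{prop}\label{prop-tors}
If $\cQ_x$ has torsion, then $x$ has no perfectoid open neighbourhood.
\end{prop}

\begin{proof}
Choose $\cF_x\subset\cF'\subset\cE_x$ with $\cF'/\cF_x$ of length one. Lift its support to a classical point $y$ of the cover $Y_F\to X_F$. On a connected affinoid neighbourhood $W$ of $y$, choose a surjection $\cF'|_W\to\OO_W$ whose reduction at $y$ has kernel $\cF_x$.

A $T$-point of $W^\diamond\subset\Spa F\times\Spd K$ gives a Cartier divisor $T'\subset X_T$ with a map to $W$. Taking the kernel of $\cF'_T\to\OO_{T'}$ defines a map $W^\diamond\to\Quot(\cE)$, which sends $y$ to $x$. Shrinking $W$, we may assume that it lands in $U$. It is not constant on classical points, because the support of the modification moves.

Pull back a function on $U$ to $W^\diamond$, and subtract its value at $y$. The result is a compatible system of $p$-power roots in the ring of untilted functions on $W^\diamond$, all vanishing at $y$. This ring is $\OO(W)$, as one sees by passing to the perfectoid cyclotomic cover of $W$ and taking Galois invariants. Since $\OO(W)$ is a principal ideal domain \cite[Corollary II.1.12]{FS}, the system is zero. So every function is constant, a contradiction.
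\end{proof}

\subsection{Large slopes}
Let $\Delta=\{u\in F^N:v(u-1)\ge1\}$, a group under multiplication. Its ring of functions is $\cA=F\langle y^{1/p^\infty}\rangle$, where $y=(u-1)/\varpi$. For $\alpha\in\Qp^N$ we write $u^\alpha=\prod_ju_j^{\alpha_j}$. The next lemma uses the Tate--Sen method in characteristic $p$; compare \cite{BR22}.

\begin{lem}\label{lem-elliptic}
Let $\varepsilon_1,\dots,\varepsilon_s\in\Delta$ satisfy $v(\varepsilon_i-1)\ge2$. Suppose that no nonzero $\alpha\in\Qp^N$ has $\varepsilon_i^\alpha=1$ for all $i$. Then there is a constant $\Lambda$ with the following property. If $f\in\cA$, and for all $u\in\Delta$ and all $i$ there is $u'\in\Delta$ with $v(u'-\varepsilon_iu)\ge\Lambda$ and $f(u')=f(u)$, then $f$ is constant.
\end{lem}

\begin{proof}
For $n\in\Z$ let $\cA_n=F\langle y^{1/p^n}\rangle$. For $f\in\cA$, let $d_n(f)$ be the least valuation of the coefficient of a monomial of $f$ not in $\cA_n$. Put $\eta(f)=\min_iv(\varepsilon_i^*f-f)$, where $\varepsilon_i^*$ denotes translation.

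We first bound $d_n(f)$ from below, for arbitrary $f$. The function $\alpha\mapsto\min_iv(\varepsilon_i^\alpha-1)$ is continuous and finite on the unit sphere of $\Qp^N$, and it is divided by $p$ when $\alpha$ is. So there is $n_0\ge0$ such that it is less than $1$ whenever $|\alpha|_p>p^{n_0}$.

Let $\alpha$ run through $(\Z[1/p]\cap[0,1))^N$. The $y^\alpha$ form an orthonormal basis of $\cA$ over $\cA_0$. The families $(u^\alpha)$ and $((u-1)^\alpha)$ are bases of the same $\Fp$-vector space. Hence every $f$ has a unique convergent expansion $f=\sum_\alpha u^\alpha f_\alpha$ with $f_\alpha\in\cA_0$, and
\[
\min_\alpha v(f_\alpha)\le v(f)\le\min_\alpha v(f_\alpha)+N .
\]
The $\alpha$-component of $\varepsilon_i^*f-f$ is $\varepsilon_i^\alpha\,\varepsilon_i^*f_\alpha-f_\alpha$, and $v(\varepsilon_i^*f_\alpha-f_\alpha)\ge v(f_\alpha)+1$. So for $|\alpha|_p>p^{n_0}$, this component has valuation less than $v(f_\alpha)+1$ for some $i$. This gives $v(f_\alpha)\ge\eta(f)-N-1$ for such $\alpha$. The remaining terms lie in $\cA_{n_0}$, so $d_{n_0}(f)\ge\eta(f)-N-1$. Applying this inequality to $f^{p^{n-n_0}}$ gives
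\begin{equation}\label{eq-dn}
d_n(f)\ge\eta(f)-(N+1)p^{n_0-n}\qquad\text{for all }n\in\Z .
\end{equation}

Now take $\Lambda>1+(N+1)p^{n_0+1}$, and let $f$ be non-constant and as in the statement. A monomial $y^\beta$ with $|\beta|_p=p^n$ has a coefficient of valuation at least $d_{n-1}(f)$. Its values at $\varepsilon_iu$ and $u'$ agree up to valuation $(\Lambda-1)p^{-n}$. Since $f(u')=f(u)$, we obtain
\[
\eta(f)\ge\min_{n\in\Z}\bigl(d_{n-1}(f)+(\Lambda-1)p^{-n}\bigr).
\]
The minimum is finite because $f$ is non-constant. It is attained because the expression tends to infinity as $n\to\pm\infty$. At an $n$ attaining it, \eqref{eq-dn} shows that $\eta(f)$ is finite and that
\[
\eta(f)\ge\eta(f)+\bigl(\Lambda-1-(N+1)p^{n_0+1}\bigr)p^{-n}.
\]
This contradicts the choice of $\Lambda$.
\end{proof}

\begin{prop}\label{prop-large}
If $\cQ_x$ is a vector bundle and $\mu_{\max}(\cQ_x)-\mu_{\min}(\cF_x)>m$, then $x$ has no perfectoid open neighbourhood.
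\end{prop}

\begin{proof}
Let $\cF_1=\cF_x/\cF_0$ be the semistable quotient of $\cF_x$ of least slope. Let $\cQ_1\subset\cQ_x$ be the semistable piece of largest slope. The preimage of $\cQ_1$ in $\cE_x/\cF_0$ is an extension $\cE_1$ of $\cQ_1$ by $\cF_1$. Taking preimages embeds the space of subbundles of $\cE_1$ in $\Quot(\cE_x)$, and sends $\cF_1$ to $x$. The bundle $\cT=\pr_*\HHom(\cF_1,\cQ_1)$ on $X_{F,\Qp}$ is semistable, of some rank $r$ and degree $N>r$.

Split $\cE_1$ over $B_I(F)\otimes_{\Qp}K$, so that its gluing matrix is $\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)$. Trivialize $\cT$ over $B_I(F)$. A small $z\in B_I(T)^r$ defines a map from $\cF_1$ to $\cQ_1$ over $B_I(T)\otimes K$. Its graph glues to a subbundle on $X_T$ if and only if
\begin{equation}\label{eq-ric}
\varphi(z)=\delta z(\alpha+\beta z)^{-1}=Dz+Q_0(z).
\end{equation}
Here $D$ is the gluing matrix of $\cT$, and $Q_0$ converges near $0$ and vanishes there to order two.

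By Theorem \ref{thm-ext} there is an exact sequence
\[
0\to\OO^{N-r}\to\OO(1)^N\xrightarrow{\ \ell\ }\cT\to0 .
\]
In coordinates, $p\varphi(\ell)=D\ell$. Choose a right inverse $\sigma$ of $\varphi(\ell)$ over $B_J(F)$, and put $Q_j(w)=p^{-j}\sigma Q_0(p^j\ell w)$. Then $v_J(Q_j)\to\infty$ as $j\to\infty$. If $w\in\Sol_{Q_j}$, then $z=p^j\ell w$ satisfies \eqref{eq-ric}. So for large $j$ we get a map $\Sol_{Q_j}\to\Quot(\cE)$ which sends $0$ to $x$.

For $j'\geq j$, multiplication by $p^{j'-j}$ identifies $\Sol_{Q_{j'}}$ with the part of $\Sol_{Q_j}$ where $v_I(w)\ge1+j'-j$, compatibly with these maps. By Proposition \ref{prop-ball}, these parts are polydiscs shrinking to the point $w=0$. Hence $\Sol_{Q_j}$ maps into $U$ for large $j$.

Choose a $\Qp$-basis $\cL(e_i)$ of $H^0(\ker\ell)$ with $v(e_i)\ge2$, and put $\varepsilon_i=E(e_i)$. Suppose that $\alpha'\in\Qp^N$ has $\varepsilon_i^{\alpha'}=1$ for all $i$. Then the map $\alpha':\OO(1)^N\to\OO(1)$ kills $\ker\ell$, so it factors through $\cT$. As $\mu(\cT)>1$, it is zero. Thus Lemma \ref{lem-elliptic} applies and gives a constant $\Lambda$.

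Fix also $a_1\in\DD(F)$ with $\ell\cL(a_1)\ne0$. Choose $c$ so large that $p^c\ge\Lambda$ and $c+1+v_I(\ell)>v_I(\ell\cL(a_1))$. Then choose $j$ so large that $v_J(Q_j)\ge c+3$ and $\Sol_{Q_j}$ maps into $U$. Let $G:\DD\to\Sol_{Q_j}$ be the bijection of Proposition \ref{prop-ball}. By \eqref{eq-h} we have $\ell G(a_1)\ne0$, so the map $\DD(F)\to U(F)$ is not constant.

On the other hand, translation by $\cL(e_i)$ preserves $\Sol_{Q_j}$ and does not change $\ell w$. So for each $a\in\DD(F)$ there is $a'$ with $G(a')=G(a)+\cL(e_i)$, and $a,a'$ have the same image in $U$. By \eqref{eq-h},
\[
v_I(\cL(a')-\cL(a)-\cL(e_i))\ge c+1 .
\]
In the coordinate $u=E(a)$, this says that $v(u'-\varepsilon_iu)\ge p^c$. By Lemma \ref{lem-elliptic}, every function on $U$ is constant on $\DD(F)$, a contradiction.
\end{proof}

Corollary \ref{cor-pos} and Propositions \ref{prop-tors} and \ref{prop-large} together prove Theorem \ref{thm-A}.

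\section{Global consequences}

In this section, we apply Theorem \ref{thm-A} over $S=\Spa C^\flat$. We then show that Theorem \ref{thm-B} has no converse.

\subsection{Grassmannians of BC spaces}
The definition of $\Gr_\cF(\cE)$ makes sense for semistable $\cF$ and arbitrary $\cE$.

\begin{lem}\label{lem-small}
If $\cF$ is semistable of rank $k$ and $\mu_{\max}(\cE)-\mu(\cF)<1/k$, then $\Gr_\cF(\cE)$ is perfectoid.
\end{lem}

\begin{proof}
A subsheaf of $\cE_x$ of rank $k$ strictly containing $\cF_x$ would have slope at least $\mu(\cF)+1/k$. So $\cQ_x$ is a vector bundle. Let $\cQ'\subset\cQ_x$ have rank $r$ and slope $\mu(\cF)+s'$. Its preimage in $\cE_x$ has slope $\mu(\cF)+rs'/(k+r)$, so $krs'<k+r$. Since $krs'=k\deg\cQ'-r\deg\cF$ is an integer, we get $krs'\le k+r-1\le kr$. Thus $s'\le1\le m$, and Theorem \ref{thm-A} applies.
\end{proof}

\begin{thm}\label{thm-ss}
Let $\cF,\cE$ be semistable of ranks $0<k<n$, with $s=\mu(\cE)-\mu(\cF)>0$. Then $\Gr_\cF(\cE)$ is perfectoid if and only if $s<1/k$. It has a non-empty perfectoid open subspace if and only if $s\le m(n-k)/n$.
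\end{thm}

\begin{proof}
If $s<1/k$, apply Lemma \ref{lem-small}. If $s\ge1/k$, let $\cF'$ be semistable of rank $k$ and degree $\deg\cF+1$. Theorem \ref{thm-sub} gives injections $\cF\subset\cF'\subset\cE$, and at this point the quotient has torsion.

If $\cQ_x$ is a vector bundle, its slope is $\mu(\cF)+ns/(n-k)$. So the inequality $s\le m(n-k)/n$ is necessary for the existence of a perfectoid open subspace. It is sufficient, because Theorem \ref{thm-ext} gives a point at which $\cQ_x$ is semistable.
\end{proof}

\begin{cor}
Let $\cE$ be any vector bundle such that $\Gr_{\OO^k}(\cE)$ is non-empty. Then $\Gr_{\OO^k}(\cE)$ is perfectoid if and only if $\mu_{\max}(\cE)<1/k$.
\end{cor}

\begin{proof}
One direction is Lemma \ref{lem-small}. For the other, suppose $\cE$ has a stable summand of rank $h$ and slope at least $1/k$. Put $j=\min(h,k)$, so that this slope is at least $1/j$. By non-emptiness, $\rk\cE^{\ge0}\ge k$. Theorem \ref{thm-sub} then gives $\OO^k\subset\OO(1/j)\oplus\OO^{k-j}\subset\cE$, a point where the quotient has torsion.
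\end{proof}

\begin{exmp}
The space $\Gr_{2,C}(\bB^{\varphi^4=\pi^2})$ is not perfectoid. Its quotients $\cQ_x$ have rank $2$ and degree $2$. For $K=\Qp$, its perfectoid locus is the non-empty open subspace where $\cQ_x\cong\OO(1)^2$. The space $\Gr_{1,C}(\bB^{\varphi^2=\pi^2})$ is nowhere perfectoid for $K=\Qp$. For every other $K$, it is perfectoid exactly where $\cQ_x\cong\OO(2)$.
\end{exmp}

\subsection{Failure of the converse for general targets}

\begin{exmp}\label{ex-conv}
Let $K=\Qp$. By Theorem \ref{thm-ext} there is an exact sequence
\[
0\to\OO(1/4)\to\OO(1)^5\xrightarrow{\ \ell\ }\OO(4)\to0 .
\]
Let $Z$ be the subscheme $\{z^2=\ell(w)\}$ of the total space of $\OO(2)\oplus\OO(1)^5$. It is smooth because $\ell$ is surjective. At the zero section $\cT_x=\OO(2)\oplus\OO(1/4)$, whose slopes are positive and not all at most $1$.

Nevertheless $\cM_Z$ is perfectoid. Evaluation at two distinct closed points of the curve makes $\BC(\OO(2))$ a $\underline{\Qp}$-torsor over a product of two affine lines. Over the perfectoid space $\BC(\OO(1))^5$, adjoin square roots of the values of $\ell(w)$ at these two points. The result is perfectoid, because a finite algebra over a perfectoid ring has a universal map to a perfectoid ring \cite[Theorem 10.11]{BS22}. The pullback of the $\underline{\Qp}$-torsor to this space is perfectoid \cite[Lemma 10.13]{Sch17}. It contains $\cM_Z$ as a Zariski closed subspace, by \ref{B3}.
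\end{exmp}

\end{document}
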